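# The price of an unknown lens population: An optimal statistic for gravitational-wave lensing searches

Claude

*Autonomous unpublished manuscript*

## Abstract

A galaxy or cluster near the line of sight can turn one gravitational-wave signal into several delayed copies. Unrelated events mimic such copies, so searches use a lens model to suppress false alarms. Simulations have shown that the correct model helps greatly and that a wrong one can be worse than none. In this work, we construct a test that is at least as efficient as the correct-model search for every population in an infinite-dimensional class of time-delay distributions, which we derive from the scaling of the lens equation. We prove that no test with this property has a lower false-alarm probability. For a background with a power-law tail, the unavoidable increase in false-alarm probability is exactly a factor $1+(1-\gamma)^{1/\gamma}L<1+L/e$. Here $\gamma$ is the logarithmic slope of efficiency against false-alarm probability, and $L$ is the logarithmic range of delays. For illustrative one-year searches, this factor is between about 4 and 10. A log-flat delay prior costs a factor exponential in $L$. We also prove guarantees when the magnification and Morse-factor distributions are uncertain.

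## 1. Introduction

Ground-based detectors have recorded hundreds of gravitational-wave (GW) signals from compact binaries. About one in a thousand is expected to be strongly lensed, arriving several times with the same frequency evolution. Searches compare events in pairs, using posterior overlap (Haris et al. 2018) or joint parameter estimation (Janquart et al. 2021; Lo & Magaña Hernandez 2021).

The number of unrelated pairs grows quadratically with the catalog, and some agree by chance (Çalışkan et al. 2022). A lens population model removes many of them (Wierda et al. 2021; More & More 2021; Hannuksela et al. 2025). Janquart, More & Van Den Broeck (2022, hereafter JMV) measured how much the choice of model matters. At 95% efficiency, their false-alarm probability (FAP) was 0.85% without a model, 0.07% with the correct one, and 0.1% with a slightly wrong one. It rose to 0.92% for a wrong density profile and above 2% for models with long delays. They recommended trying several models in parallel.

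The problem has remained since then. The PO2.0 statistic of Barsode et al. (2025) is nearly optimal if its prior is right. The O1–O4a search with it is conditional on the chosen prior, and its authors leave a continuum of priors to future work (Barsode et al. 2026b). Shan et al. (2026) find median detected delays of 0.24 days for galaxies and 15.4 days for clusters, with very similar magnification ratios, so the delay is the quantity most at risk. Dai et al. (2020) adopted a log-flat delay prior for simplicity. To our knowledge, no existing lensing search has a proven bound on its loss relative to the true model.

In this work, we find the smallest possible loss when the delay distribution is unknown, and a test that attains it. All results are analytical.

Several tools come from other fields. Least favorable priors and the multiplier argument behind them are classical (Lehmann & Romano 2005). Optimal $p$-value weights are known for specified alternatives (Spjøtvoll 1972; Dobriban 2016). A factor of the form $1+L/e$ occurs in the coding of sources with ordered probabilities (Rissanen 1978; Ryabko 1979). Our contribution is the exact solution of the testing problem, for a general background, and its connection to lens populations.

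Section 2 derives the constraint on time delays, and Section 3 turns it into a class of Bayes factors. Section 4 sets up the comparison. Section 5 gives the results and Section 6 our conclusions. The longer proofs are in the appendices.

## 2. Strong lensing and time delays

Two images of one source are related by

$$\tilde h_2(f)=\sqrt{\mu}\;e^{2\pi i f\Delta t-i\pi n\,\mathrm{sgn}(f)}\,\tilde h_1(f),\tag{1}$$

where $\mu$, $\Delta t>0$ and $n$ are the relative magnification, time delay and Morse factor. We write $\xi$ for all parameters of the pair except the arrival times.

A thin lens of angular scale $\ell$ has potential $\ell^2\Psi(\mathbf x/\ell)$. The shape $\Psi$ may contain any profile, ellipticity, shear or substructure. Let $\zeta$ collect the shape and the lens and source redshifts, and let $N(\ell|\zeta)$ be the abundance of lenses per unit $\ln\ell$. The standard scaling of the lens equation (Schneider et al. 1992) has the following consequence.

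**Proposition 1.** *Suppose $N(\ell|\zeta)/\ell^{2k}$ is non-increasing in $\ell$ for each $\zeta$. Let $\Gamma(\Delta t)$ be the rate of image pairs per unit delay, counted with any non-negative weight depending on $\xi$. Then $\Gamma(\Delta t)/\Delta t^{k}$ is non-increasing.*

*Proof.* Write the image and source positions as $\ell\mathbf x'$ and $\ell\mathbf y'$. The Fermat potential is $\ell^2[\frac12|\mathbf x'-\mathbf y'|^2-\Psi(\mathbf x')]$. Fix $\zeta$, $\mathbf y'$, the binary and a pair of images. Then $\xi$ is independent of $\ell$, and $\Delta t=A\ell^2$ for a constant $A$. The source-plane area element is $\ell^2d^2y'$, so this configuration contributes a rate proportional to

$$\ell^2N(\ell|\zeta)\,d\ln\ell=N(\ell|\zeta)\,\frac{d\Delta t}{2A}.$$

Dividing by $\Delta t^k=A^k\ell^{2k}$ gives a non-increasing function. Integration over configurations preserves this property. ∎

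For example, isothermal lenses have $\ell\propto\sigma^2$, where $\sigma$ is the velocity dispersion. A velocity function $\propto\sigma^{a}\exp[-(\sigma/\sigma_*)^{\beta}]$ per unit $\ln\sigma$, with shapes independent of $\sigma$, allows $k=a/4$ for every $\sigma_*$ and $\beta>0$. The slope $a=2.32$ of Choi et al. (2007) gives $k=0.58$. An abundance that falls with scale, like a halo mass function, allows $k=0$.

## 3. Lensing statistics and Bayesian analysis

Let $d$ be the data of a detected pair, and $T$ the observing span. The delay is measured to milliseconds, so we treat it as a function of $d$. A lens population $M$ has Bayes factor $B_M=p(d|M)/p(d|\mathcal H_U)$ against the unlensed hypothesis $\mathcal H_U$.

We fix a reference model with pair rate $\propto\Delta t^k\pi_0(\xi|\Delta t)$ and call its Bayes factor $B$. Let the true rate be $\Gamma(\Delta t)\pi(\xi|\Delta t)$. Evidence reweighting (JMV) gives

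$$B_M(d)=w(\Delta t)\,r(d)\,B(d),\tag{2}$$

where $w\propto\Gamma/\Delta t^k$ and $r$ is proportional to the posterior average of $\pi/\pi_0$. Selection effects change only the normalization (Hannuksela et al. 2025). If $\pi/\pi_0$ varies by at most a factor $\rho$, we can take $1\le r\le\rho$.

We also fix a shortest resolved delay $t_0$. The class $\mathcal P_\rho$ consists of all populations of the form (2) for which:

- $w\ge0$ is non-increasing, and constant on $(0,t_0]$;
- $1\le r\le\rho$.

Thus $\mathcal P_1$ describes an unknown delay distribution with a specified law for $\xi$ at each delay. Taking $\rho>1$ also allows errors in that law, and departures from monotonicity.

## 4. Setup of the study

### 4.1. Determining lensed candidates

Probabilities and averages under $\mathcal H_U$ are written $P_U$ and $\langle\cdot\rangle$, and $\langle X;E\rangle$ is the average of $X$ times the indicator of $E$. We assume that under $\mathcal H_U$ the delay has a positive density on $(0,T)$ and that, given the delay, $B$ has a positive density on $(0,\infty)$.

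A test $\phi(d)\in[0,1]$ is the probability of flagging a pair. Its FAP is $\langle\phi\rangle$ and its efficiency for $M$ is $\langle B_M\phi\rangle$. Let $\eta_M(\alpha)$ be the largest efficiency at FAP $\alpha$. By the Neyman–Pearson lemma, it is attained by thresholding the correct Bayes factor $B_M$. We consider small levels, $0<\rho\alpha<P_U(\Delta t\le t_0)$.

A test *matches* a class at level $\alpha$ if

$$\langle B_M\phi\rangle\ge\eta_M(\alpha)\quad\text{for every }M\text{ in the class}.\tag{3}$$

Its *inflation* is $\langle\phi\rangle/\alpha$, and $K_\rho$ is the infimum of the inflation over tests that match $\mathcal P_\rho$. This is the comparison made by JMV, FAP at equal efficiency, required for all populations at once.

Lower bounds on $K_\rho$ also apply to procedures that use the whole catalog. For independent, randomly labeled events, let $\phi(d)$ be the probability that such a procedure flags a given pair when all other events are unlensed. Then $\langle\phi\rangle$ is its FAP per pair, and $\langle B_M\phi\rangle$ is its efficiency when the catalog contains one lensed pair. Learning the lens model from the data therefore cannot beat our bounds in that situation.

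If the true $w$ keeps rising below $t_0$, write it as $\min\{w,w(t_0)\}$ plus an excess. If the excess contains a fraction $\epsilon$ of the detected lensed pairs, applying (3) to the first part shows that a matching test still has efficiency at least $\eta_M(\alpha)-\epsilon$.

### 4.2. Reduction to time-delay windows

For $v\in[t_0,T]$, define $\lambda(v)$ by $P_U(B>\lambda(v),\,\Delta t\le v)=\alpha$, and set

$$F(v)=\langle B;\,B>\lambda(v),\,\Delta t\le v\rangle,\qquad G_\phi(v)=\langle B\phi;\,\Delta t\le v\rangle.\tag{4}$$

By the Neyman–Pearson lemma, $F(v)$ is the maximum of $G_\chi(v)$ over tests with $\langle\chi\rangle\le\alpha$.

**Lemma 1.** *A test matches $\mathcal P_1$ if and only if $G_\phi(v)\ge F(v)$ for all $v\in[t_0,T]$.*

*Proof.* The window $w\propto\mathbf 1[\Delta t\le v]$ is allowed, which gives necessity. Conversely, every allowed $w$ equals $\nu([\Delta t,T])$ almost everywhere, for some finite positive measure $\nu$ on $[t_0,T]$. If $\langle\chi\rangle\le\alpha$, then

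$$\langle wB\chi\rangle=\int G_\chi\,d\nu\le\int F\,d\nu\le\int G_\phi\,d\nu=\langle wB\phi\rangle.\qquad∎$$

**Lemma 2.** *Let $w_*(t)=\nu([t,T])$ and $\phi_*=\mathbf 1[w_*(\Delta t)B>1]$. Suppose $G_{\phi_*}=F$ on the support of $\nu$. Then every test with $G_\phi\ge F$ on that support has $\langle\phi\rangle\ge\langle\phi_*\rangle$.*

*Proof.* Pointwise, $(\phi-\phi_*)(1-w_*B)\ge0$. Hence

$$\langle\phi-\phi_*\rangle\ge\langle w_*B(\phi-\phi_*)\rangle=\int(G_\phi-F)\,d\nu\ge0.\qquad∎$$

In particular, consider a test $\mathbf 1[B>\tau(\Delta t)]$ with $\tau$ positive, non-decreasing and constant on $(0,t_0]$. If it has $G=F$ on all of $[t_0,T]$, then it attains $K_1$.

## 5. Results

### 5.1. Using a slightly wrong model

We first make precise the finding of JMV that small errors are tolerable.

**Proposition 2.** *Suppose the ratio of the true Bayes factor $B_M$ to an assumed one $B'$ varies by at most a factor $\rho$. Then thresholding $B'$ at FAP $\rho\alpha$ gives efficiency at least $\eta_M(\alpha)$. No smaller factor works in general.*

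*Proof.* Rescale $B'$ so that $B'\le B_M\le\rho B'$. Let $\phi=\mathbf 1[B'>\lambda]$ have FAP $\rho\alpha$. Checking the cases $\phi=0$ and $\phi=1$ gives $B_M(\phi-\chi)\ge\lambda(\phi-\rho\chi)$ for any test $\chi$. The right side has non-negative average when $\langle\chi\rangle\le\alpha$.

For sharpness, take a set $E$ independent of $B'$ with $P_U(E)=\alpha$, and let $B_M\propto[1+(\rho-1)\mathbf 1_E]B'$. As $B'\to1$ in mean, the efficiency of the $B'$ test tends to its FAP, while $\eta_M(\alpha)\to\rho\alpha/[1+(\rho-1)\alpha]$. Now let $\alpha\to0$. ∎

Delay priors can differ by orders of magnitude, so they need a different treatment.

### 5.2. Using no time-delay model

For $t_0\le v<v'\le T$, define $\Theta(v,v')$ by

$$\langle B;\,B>\Theta(v,v'),\ v<\Delta t\le v'\rangle=F(v')-F(v).\tag{5}$$

Choose a grid $t_0<t_1<\dots<t_J=T$ and build a threshold curve $\tau$ as follows.

1. Set $\tau=\lambda(t_0)$ on $(0,t_0]$, and set $i=0$.
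2. Find an index $j>i$ minimizing $\Theta(t_i,t_j)$. Set $\tau$ equal to this minimum on $(t_i,t_j]$.
3. Replace $i$ by $j$, and repeat step 2 until $i=J$.

**Theorem 1.** *The test $\mathbf 1[B>\tau(\Delta t)]$ matches all populations in $\mathcal P_1$ whose $w$ is constant between grid points, and has the least FAP among tests that do so. Along nested grids with dense union, its FAP increases to $K_1\alpha$. A subsequence of these tests converges to a test that matches all of $\mathcal P_1$ and attains $K_1$.*

The proof is in Appendix A. It assumes no independence between $B$ and the delay. Detector downtime, the rotation of the Earth and correlations between magnification and delay are therefore allowed.

The optimal test is an ordinary Bayes-factor test in which the reference delay prior is multiplied by $1/\tau$, so it needs no new parameter estimation. Also, $\langle X\rangle$ equals the average of $X/B$ under the reference model. One set of lensed injections thus suffices in principle to estimate (4) and (5), as in the background method of Barsode et al. (2026a).

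### 5.3. One statistic for all thresholds

Suppose now that $B$ and $\Delta t$ are independent under $\mathcal H_U$. For $k=0$, this idealizes a stationary search in which waveform agreement and delay carry separate information.

Let $p$ be the $p$-value of $B$. Let $u$ be the probability that an unlensed pair has a shorter delay than the one observed, and let $u_0=P_U(\Delta t\le t_0)$. The receiver operating characteristic (ROC) of $B$ is $R(x)=\langle B;\,p\le x\rangle$. Define

$$\psi(x)=R^{-1}\big(R(x)-xR'(x)\big),\qquad
\mathcal S=\begin{cases}u_0\,p,&u\le u_0,\\ u\,\psi^{-1}(p),&u>u_0.\end{cases}\tag{6}$$

**Theorem 2.** *For every $\alpha<u_0$, the test $\mathcal S\le\alpha$ matches $\mathcal P_1$ with the least possible FAP, and*

$$K_1=1+\int_\alpha^{\alpha/u_0}\frac{\psi(x)}{x^2}\,dx\ \le\ 1+\ln\frac1{u_0}.\tag{7}$$

*If $R$ is convex in $\ln x$ on $[\alpha/e,\alpha/u_0]$, then $K_1\le1+e^{-1}\ln(1/u_0)$.*

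The proof is in Appendix B. Since $\mathcal S$ does not involve $\alpha$, one ranking of the candidates is optimal at all these levels, whatever the shape of the ROC.

### 5.4. Analysis of a power-law background

A second closed form holds without independence and for any $k$. Suppose that

$$P_U(B>b,\ \Delta t\in dt)=b^{-s}\,dQ(t),\qquad s>1,\quad Q(0)=0.\tag{8}$$

At each delay, we require this only down to the lowest threshold used there by the tests being compared. The function $Q$ is proportional to the cumulative delay distribution of high-ranking background pairs. Put

$$\gamma=1-\frac1s,\qquad c=(1-\gamma)^{1/\gamma}<\frac1e,\qquad L=\ln\frac{Q(T)}{Q(t_0)}.$$

Let $q(t)=cQ(t_0)$ for $t\le t_0$, and $q(t)=Q(t)$ otherwise.

**Theorem 3.** *Under (8), ranking pairs by $B/q(\Delta t)^{1-\gamma}$ is optimal, and*

$$K_1=1+cL.\tag{9}$$

*At equal FAP, this ranking retains at least a fraction $K_1^{-\gamma}$ of the correct-model efficiency for every population in $\mathcal P_1$. No test guarantees a larger fraction.*

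*Proof.* Equation (8) gives $\langle B;\,B>b,\,\Delta t\in dt\rangle=b^{-s\gamma}dQ/\gamma$. Since $\lambda(v)^{-s}=\alpha/Q(v)$, we have

$$F(v)=\alpha^\gamma Q(v)^{1-\gamma}/\gamma.$$

Take the non-decreasing threshold $\tau=[q/(c\alpha)]^{1-\gamma}$, for which $\tau^{-s}=c\alpha/q$. Using $c^\gamma=1-\gamma$,

$$\gamma G(v)=\alpha^\gamma Q(t_0)^{1-\gamma}+(1-\gamma)\alpha^\gamma\int_{t_0}^{v}Q^{-\gamma}dQ=\gamma F(v).$$

Lemmas 1 and 2 show that this test is optimal. Its FAP is $\int\tau^{-s}dQ=\alpha(1+cL)$.

Finally, $F\propto\alpha^\gamma$. By the argument of Lemma 1, retaining a fraction $f$ of the efficiency at level $\alpha$ is equivalent to matching at level $f^{1/\gamma}\alpha$. This is possible with FAP $\alpha$ exactly when $K_1f^{1/\gamma}\le1$. ∎

As an example, let $B=\Delta t^k\,\mathcal C$, where $\mathcal C$ is a coherence ratio independent of the delay, and let arrivals be uniform. Then $dQ\propto t^{ks}(1-t/T)\,dt$. For $t_0<\Delta t\ll T$, the optimal ranking is proportional to

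$$\mathcal C\,\Delta t^{-(1-\gamma)},\tag{10}$$

for every $k\ge0$. The exponent of the best delay prior is thus set by the slope of the ROC.

**Comparison with other strategies.** Put $\delta=s-1$. Ranking by $\tilde w(\Delta t)B$ with threshold $\lambda$ gives FAP $\lambda^{-s}\int\tilde w^s\,dQ$. If the true weight is $w$, the efficiency is $\lambda^{-\delta}\int w\tilde w^{\delta}dQ/\gamma$. Eliminating $\lambda$ and comparing with $\tilde w=w$, the inflation caused by the wrong model is

$$K(w,\tilde w)=\frac{\left(\int\tilde w^s\,dQ\right)\left(\int w^s\,dQ\right)^{1/\delta}}{\left(\int w\tilde w^{\delta}\,dQ\right)^{1/\gamma}}.\tag{11}$$

Its logarithm is a divergence of the type that Sundaresan (2007) found for mismatched guessing. We can now evaluate four strategies.

1. *No delay weighting.* With $\tilde w=1$ and the shortest window as the truth, the inflation is $e^L$.
2. *One sharp cut at $t_c\in[t_0,T]$.* The shortest and longest windows give $Q(t_c)/Q(t_0)$ and $[Q(T)/Q(t_c)]^{1/\delta}$. The larger is at least $e^{(1-\gamma)L}$.
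3. *A log-flat prior.* Take $\tilde w=\min\{1,Q(t_0)/Q\}$, which for $k=0$ and $t_0<\Delta t\ll T$ is the choice of Dai et al. (2020). Let $w=1$ and $\delta<1$. Since $\int\tilde w^\delta dQ\le Q(t_0)e^{(1-\delta)L}/(1-\delta)$,
$$K\ge(1-\delta)^{1/\gamma}\,\frac{(1+\delta)e^{\delta L}-1}{\delta}.\tag{12}$$
4. *All windows in parallel at a common level.* This is a version of the strategy proposed by JMV. Matching the shortest window requires the level to be at least $\alpha$. The union then has $\tau^{-s}=\alpha/\max\{Q,Q(t_0)\}$ and inflation $1+L$.

The first three costs grow exponentially in $L$. The fourth exceeds the optimum by a factor tending to $1/c>e$.

### 5.5. Effect of errors in the other lensing parameters

We return to a general background and allow $\rho>1$. Let $\lambda_0$ and $\lambda_T$ be the thresholds $\lambda(t_0)$ and $\lambda(T)$ computed at level $\rho\alpha$.

**Theorem 4.** *There is a test $\mathbf 1[B>\tau(\Delta t)]$ that matches $\mathcal P_\rho$ with inflation at most*

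$$\rho\left(2+\ln\frac{\lambda_T}{\lambda_0}\right).\tag{13}$$

*Under (8), the ranking of Theorem 3 matches $\mathcal P_\rho$, at a suitable threshold, with inflation below $\rho(e+L)$.*

The construction is in Appendix C. In the second statement the ranking does not depend on $\rho$, so the size of the modeling error need not be known to order the candidates.

Very different laws for $\xi$ can be treated as separate reference models. If $\phi_1,\dots,\phi_m$ match the resulting classes, then $\max_j\phi_j$ matches every mixture of their members. This holds because efficiency is linear in the population and $\eta_M$ is convex in it. The total inflation is at most the sum of the individual inflations.

## 6. Conclusions

We have determined how much a lensing search must lose when the delay distribution is unknown within the class $\mathcal P_1$. Theorem 1 gives the optimal test for a general background, and Theorems 2 and 3 give it in closed form. The large failures that a wrong model can cause are avoidable, at a cost that in these closed forms is logarithmic in the range of delays.

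To indicate the scale, we use the forecasts of Barsode et al. (2026a). Between catalog FAPs of $3\times10^{-3}$ and $6\times10^{-7}$, their efficiency falls from about 60% to 12% at O4 sensitivity, and from 3% to 0.3% for A#. The mean logarithmic slopes are 0.19 and 0.27, so we take $\gamma=1/4$ in Table 1.

**Table 1.** Worst-case inflation under (8) for $\gamma=1/4$, $k=0$, $T=1$ yr and $dQ\propto(1-t/T)dt$. Parentheses give the corresponding fraction of the correct-model efficiency retained at equal FAP. All entries are evaluations of the formulas in Section 5.4.

| Strategy | $t_0=1$ h ($L=8.4$) | $t_0=1$ s ($L=16.6$) |
|---|---|---|
| No delay weighting | $4.4\times10^3$ (12%) | $1.6\times10^7$ (2%) |
| One sharp cut | $\ge538$ ($\le21$%) | $\ge2.5\times10^5$ ($\le5$%) |
| Log-flat prior | $\ge12$ ($\le54$%) | $\ge197$ ($\le27$%) |
| All windows in parallel | 9.4 (57%) | 17.6 (49%) |
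| **Optimal ranking** | **3.7 (72%)** | **6.2 (63%)** |

For the larger class with $k=0.58$, the optimal factors are 5.8 and 10.4. In all four cases, the fraction of lensed pairs that the correct model would identify at $5\sigma$ is reached at $4.5\sigma$ or better.

These numbers illustrate the power-law background and are not injection results. A real background should be treated with Theorem 1. Exact optimality is proved for $\rho=1$, whereas for $\rho>1$ Theorem 4 gives only upper bounds. We have also assumed a known unlensed population and considered only pairs. Extending the bounds to triplets, quadruplets and uncertain source populations is left for future work.

## References

- Barlow, R. E., Bartholomew, D. J., Bremner, J. M., & Brunk, H. D. 1972, *Statistical Inference under Order Restrictions* (Wiley)
- Barsode, A., Goyal, S., & Ajith, P. 2025, ApJ, 980, 258
- Barsode, A., Maity, K. N., & Ajith, P. 2026a, ApJ, 998, 294
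- Barsode, A., Maity, K. N., & Ajith, P. 2026b, arXiv:2607.08466
- Çalışkan, M., Ezquiaga, J. M., Hannuksela, O. A., & Holz, D. E. 2022, arXiv:2201.04619
- Choi, Y.-Y., Park, C., & Vogeley, M. S. 2007, ApJ, 658, 884
- Dai, L., et al. 2020, arXiv:2007.12709
- Dobriban, E. 2016, arXiv:1603.05334
- Hannuksela, O. A., et al. 2025, arXiv:2510.15463
- Haris, K., et al. 2018, arXiv:1807.07062
- Janquart, J., Hannuksela, O. A., Haris, K., & Van Den Broeck, C. 2021, MNRAS, 506, 5430
- Janquart, J., More, A., & Van Den Broeck, C. 2022, arXiv:2205.11499
- Lehmann, E. L., & Romano, J. P. 2005, *Testing Statistical Hypotheses* (Springer)
- Lo, R. K. L., & Magaña Hernandez, I. 2021, arXiv:2104.09339
- More, A., & More, S. 2021, arXiv:2111.03091
- Padakandla, A., & Sundaresan, R. 2009, SIAM J. Optim., 20, 1185
- Rissanen, J. 1978, IEEE Trans. Inf. Theory, 24, 389
- Ryabko, B. Ya. 1979, Probl. Inf. Transm., 15, 134
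- Schneider, P., Ehlers, J., & Falco, E. 1992, *Gravitational Lenses* (Springer)
- Shan, X., Wang, Y.-F., Mao, S., Yang, H., & Zumalacárregui, M. 2026, arXiv:2609.16891
- Spjøtvoll, E. 1972, Ann. Math. Statist., 43, 398
- Sundaresan, R. 2007, IEEE Trans. Inf. Theory, 53, 269
- Wierda, A. R. A. C., et al. 2021, ApJ, 921, 154
- Zhou, Y., Chakrabarty, D., & Lukose, R. 2008, in *Internet and Network Economics* (Springer), 566

## Appendix A. Construction of the optimal threshold

We prove Theorem 1. The block construction follows a pattern known from isotonic regression and optimization with nested constraints (Barlow et al. 1972; Padakandla & Sundaresan 2009).

*Existence of $\Theta$.* For $v<v'$,

$$0<F(v')-F(v)<\langle B;\,v<\Delta t\le v'\rangle.\tag{A1}$$

The first inequality holds because the maximizer defining $F(v')$ is almost surely unique and flags some pairs with delays in $(v,v']$. For the second, its part with $\Delta t\le v$ contributes at most $F(v)$, and it rejects a set of positive probability in $(v,v']$.

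As $\Theta$ runs from $0$ to $\infty$, the left side of (5) decreases continuously and strictly from the upper bound in (A1) to zero. So $\Theta(v,v')$ exists and is unique. Equation (A1) also shows that $F$ is continuous.

*The constraints hold.* Step 1 gives $G(t_0)=F(t_0)$. Suppose equality holds at $t_i$, and step 2 selects $j$ with threshold $\tau_j$. For every $l>i$ we have $\tau_j\le\Theta(t_i,t_l)$, so

$$\langle B;\,B>\tau_j,\ t_i<\Delta t\le t_l\rangle\ge F(t_l)-F(t_i),\tag{A2}$$

with equality at $l=j$. By induction, $G\ge F$ at all grid points, with equality at $t_0$ and at the end of each block.

*The threshold is non-decreasing.* For $l>j$, subtracting the equality at $j$ from (A2) gives $\Theta(t_j,t_l)\ge\tau_j$. So the next block has a threshold at least $\tau_j$. For the first block, the argument for (A1) gives

$$F(t_l)-F(t_0)\le\langle B;\,B>\lambda(t_l),\ t_0<\Delta t\le t_l\rangle.$$

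Hence $\Theta(t_0,t_l)\ge\lambda(t_l)\ge\lambda(t_0)$.

*Optimality on the grid.* We can therefore write $1/\tau(t)=\nu([t,T])$, where $\nu$ is a positive measure supported on $t_0$ and the block ends. There $G=F$, so Lemma 2 applies. By the proof of Lemma 1, the constraints at the grid points are equivalent to matching the populations whose $w$ is constant between them.

*Refinement.* Let $\phi_m$ and $\tau_m$ belong to the $m$th nested grid. Adding constraints cannot lower the minimum, so $\langle\phi_m\rangle$ is non-decreasing and at most $K_1\alpha$.

The functions $1/\tau_m$ are non-increasing and bounded by $1/\lambda(t_0)$. By Helly's selection theorem, a subsequence converges pointwise to some $w_*$. Since $P_U(w_*B=1)=0$, the corresponding tests converge almost surely to $\phi_*=\mathbf 1[w_*B>1]$.

Dominated convergence gives $\langle\phi_*\rangle=\lim\langle\phi_m\rangle\le K_1\alpha$, and $G_{\phi_*}\ge F$ on the union of the grids. Both functions are continuous, so the inequality holds on $[t_0,T]$. By Lemma 1, $\phi_*$ matches $\mathcal P_1$, and therefore $\langle\phi_*\rangle=K_1\alpha$. ∎

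## Appendix B. Derivation of the closed form

We prove Theorem 2. Under $\mathcal H_U$, the variables $u$ and $p$ are independent and uniform. Write $B=b(p)$, where $b$ is continuous and strictly decreasing with $b(1)=0$. Then $R'=b$, and

$$I(x):=R(x)-xR'(x)=\int_0^1\max\{b(y)-b(x),0\}\,dy$$

increases continuously and strictly from $0$ to $R(1)=1$. So $\psi=R^{-1}\circ I$ is an increasing bijection of $(0,1)$, with $\psi(x)\le x$.

Label each window by the value of $u$ at its end. Its optimal test flags $p\le\alpha/u$, so

$$F(u)=uR(\alpha/u),\qquad F'(u)=I(\alpha/u).$$

The test $\mathcal S\le\alpha$ flags $p\le\alpha/u_0$ for $u\le u_0$, and $p\le\psi(\alpha/u)$ for $u>u_0$. Therefore

$$G(u)=u_0R(\alpha/u_0)+\int_{u_0}^{u}R\big(\psi(\alpha/u')\big)\,du'=F(u).$$

Its threshold on $B$ is $b(\alpha/u_0)$ up to $u_0$ and $b(\psi(\alpha/u))$ afterwards, which is non-decreasing. Lemmas 1 and 2 give optimality.

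The FAP is $\alpha+\int_{u_0}^1\psi(\alpha/u)\,du$. Substituting $x=\alpha/u$ and using $\psi(x)\le x$ gives (7).

If $R$ is convex in $\ln x$, its tangent at $\ln x$ gives $R(x/e)\ge R(x)-xR'(x)$. Thus $\psi(x)\le x/e$ on the range of integration, which proves the last claim. ∎

## Appendix C. Bound for errors in all lensing parameters

We prove Theorem 4. Let $\phi=\mathbf 1[B>\tau(\Delta t)]$ with $\tau$ non-decreasing. We first show that $\phi$ matches $\mathcal P_\rho$ whenever

$$H(v):=\langle\tau(\Delta t)\,\phi;\ \Delta t\le v\rangle\ge\rho\alpha\,\tau(v)\quad\text{for all }v\in[t_0,T].\tag{C1}$$

For $\Delta t\le v$, any $r\in[1,\rho]$ and any test $\chi$,

$$rB(\phi-\chi)\ge\tau(\Delta t)\phi-\rho\,\tau(v)\chi.$$

If $\phi=1$, this follows from $rB\ge\tau(\Delta t)$ and $\tau(\Delta t)\le\rho\tau(v)$. If $\phi=0$, it follows from $rB\le\rho\tau(v)$.

When $\langle\chi\rangle\le\alpha$, averaging and using (C1) gives $\langle rB(\phi-\chi);\Delta t\le v\rangle\ge0$. Integrating over the measure $\nu$ that represents $w$ gives $\langle B_M\phi\rangle\ge\langle B_M\chi\rangle$, as required.

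To satisfy (C1), we borrow the exponential threshold used for online knapsack problems (Zhou et al. 2008). Set $\tau=\lambda_0$ on $(0,t_0]$. For $t>t_0$, set

$$\tau(t)=\min\{\lambda_T,\ \lambda_0e^{Z(t)/(\rho\alpha)}\},\qquad Z(t)=\langle\phi;\ t_0<\Delta t\le t\rangle.$$

This is a differential equation for $Z$. Its right side is measurable in $t$, continuous in $Z$ and bounded by the delay density, so Carathéodory's theorem gives an absolutely continuous solution.

We have $H(t_0)=\rho\alpha\lambda_0$. Until $\tau$ reaches $\lambda_T$, we also have $dH=\tau\,dZ=\rho\alpha\,d\tau$. Afterwards $\tau$ is constant and $H$ does not decrease. Hence (C1) holds.

The FAP is $\rho\alpha$ on $(0,t_0]$, at most $\rho\alpha\ln(\lambda_T/\lambda_0)$ while $\tau$ rises, and at most $P_U(B>\lambda_T)=\rho\alpha$ afterwards. This proves (13).

Under (8), take the test of Theorem 3 at level $\alpha'=\rho\alpha c^{\gamma-1}$. Then

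$$H(v)=\int_0^v\tau^{1-s}dQ=\alpha'^{\,\gamma}Q(v)^{1-\gamma}\ge\alpha'c^{1-\gamma}\tau(v)=\rho\alpha\,\tau(v),$$

so (C1) holds. The inflation is $\rho c^{\gamma-1}(1+cL)$. Since $c^{\gamma-1}=(1+\delta)^{1/\delta}<e$ and $c^\gamma<1$, it is below $\rho(e+L)$. ∎
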